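\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[letterpaper,textheight=22cm,textwidth=14.4cm,centering]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}
\newtheorem{terminology}[subsubsection]{Terminology}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
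\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uC}{\ul{\cC}}
\newcommand{\uD}{\ul{\cD}}
\newcommand{\uE}{\ul{\cE}}
\newcommand{\uK}{\ul{K}}
\newcommand{\uU}{\ul{U}}
\newcommand{\uV}{\ul{V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\vop}{^{\ul{\mathrm{op}}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Total}{\mathrm{Total}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\PrLk}{\mathrm{Pr}_{L,\kappa}}
\DeclareMathOperator*{\colim}{colim}

\title{\LARGE Parametrised Presentability via Corepresentable Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hilman's characterisation of presentable
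$\infty$-categories parametrised over an orbital base. It covers the
description in terms of the straightening as well as all the conditions in the
style of Lurie and Simpson. One observation about corepresentable functors on a
total category yields both the fibrewise criterion for cocompleteness and the
presentation as a localisation of a presheaf category. The rest is ordinary
presentability, applied in each fibre. No theory of parametrised Kan extensions,
cofinality or filtered colimits is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A category parametrised over a base $\T$ is a family of $\infty$-categories
$\cC_V$, one for each $V\in\T$, linked by restriction functors. The guiding
example comes from equivariant homotopy theory, where $\T$ is the orbit category
of a finite group $G$ and the fibre over $G/H$ consists of $H$-equivariant
objects. Such a family has two visible kinds of colimits: those formed inside a
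fibre, and the inductions $f_!$ which are left adjoint to the restrictions $f^*$.

Presentability is the size condition under which colimits can be used freely.
Lurie and Simpson described it in several equivalent ways
\cite[Thm.~5.5.1.1]{HTT}, for instance by compact generators or by localisations
of presheaf categories. Hilman \cite{Hil} established parametrised versions of
these descriptions when $\T$ is orbital, and added one which refers only to the
fibres and the functors between them. Our aim is a simpler proof of his theorem.

\begin{alphThm}[Straightening characterisation, full version in
Theorem~\ref{thm:main}]\label{thmA}
Over a small orbital category $\T$, a $\T$-category is $\T$-presentable exactly
when its fibres are presentable, its restriction functors preserve small
colimits, and these functors have left adjoints satisfying the Beck--Chevalley
condition of Terminology~\ref{term:BC}.
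\end{alphThm}

The full version contains all seven conditions of \cite[Thm.~6.1.2]{Hil}, with
the same control on cardinals. Remark~\ref{rmk:sections} explains how the word
``object'' has to be read in the sixth. As in \cite{Hil}, the adjoint functor
theorem is a quick consequence.

\begin{alphThm}[Adjoint functor theorem, Theorem~\ref{thm:AFT}]\label{thmB}
A $\T$-functor between $\T$-presentable categories is a $\T$-left adjoint if it
strongly preserves $\T$-colimits. It is a $\T$-right adjoint if it is
$\T$-accessible and strongly preserves $\T$-limits.
\end{alphThm}

Here is the method. The proof in \cite{Hil} takes Shah's criterion for
$\T$-cocompleteness as an input and then follows Lurie's argument in the
parametrised setting. This calls for parametrised Yoneda density, the
decomposition of a parametrised colimit into a filtered colimit of small ones,
the exchange of filtered colimits with small parametrised limits, and a
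classification of the compact presheaves. The localisation functor is built on
compact presheaves first and then extended to Ind-objects.

We use none of these results. Instead we note that a parametrised universal
property over $V$ says that an \emph{ordinary} functor, defined on the total
category over $(\T_{/V})\op$, is corepresented by an object of the fibre $\cC_V$.
If the restrictions preserve colimits, such functors are closed under limits
(Lemma~\ref{lem:key}). A universal construction therefore only has to be made on
generators, and its compatibility with restriction comes for free. We apply this
twice. Indexing categories are colimits of the cells $\uU\times\Delta^n$, which
gives Shah's criterion. Presheaves are colimits of objects induced from
representables, which gives the localisation functor. In both cases the
Beck--Chevalley condition is just what is needed on the generators.

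\medskip
\textbf{Outline of paper.} In \S\ref{sec:general} we fix notation and prove the
lemma on corepresentable functors. In \S\ref{sec:orbital} we deduce the criterion
for cocompleteness and apply it to presheaves and localisations. The ordinary
facts about compact objects that we need are listed in \S\ref{sec:small}, and the
two theorems are proved in \S\ref{sec:pres}.

\medskip
\textbf{Conventions and assumptions.} ``Category'' means $\infty$-category. The
base $\T$ is small, and it is orbital from \S\ref{sec:orbital} onwards. We write
$\Cat$ and $\cS$ for small categories and spaces, and put a hat on their large
versions. The letters $\kappa,\lambda$ denote small regular cardinals. Ordinary
category theory, including ordinary presentability, is taken as known. From the
parametrised literature we use only definitions, the basic constructions of
\cite{BDGNS}, and the fibrewise test for adjoints in
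Recollections~\ref{rec:adj}.

\medskip
\textbf{Related work.} The two theorems, and the deduction of the second from the
first, are due to Hilman. Martini and Wolf \cite[Thm.~A]{MWpres} prove a
characterisation internal to an arbitrary $\infty$-topos, by way of a theory of
internal filteredness and sound doctrines. Their setting is more general than
ours. Cnossen, Lenz and Linskens \cite{CLL} adopt the fibrewise description as
their definition.

Proposition~\ref{prop:criterion} is Shah's \cite[Cor.~12.15]{ShahI},
\cite[Thm.~B]{ShahII}, and so is the induction on cells which defines smallness.
We prove it here because it carries much of the content of Theorem~\ref{thmA}.
Horev and Yanovski \cite{HY} decompose colimits by constructing an adjoint to a
functor into a limit of categories, and Lemma~\ref{lem:key} is a parametrised,
objectwise form of that idea. For other decomposition results see
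\cite[\S4.7]{MWcolim} and \cite[App.~A]{HL}. The domain of a partial left adjoint
is shown to be closed under colimits in the proof of \cite[Prop.~5.3.4.18]{HTT}
and in its analogue in \cite{Hil}, and the use of the restricted Yoneda embedding
is classical \cite[Ch.~1]{AR}. Our contribution is to run these arguments in the
total category, where they replace the parametrised machinery listed above.

\section{Preliminaries: arbitrary base categories}\label{sec:general}

\subsection{Recollections: total categories and cells}

\begin{recollect}
A \emph{$\T$-category} is a functor $\uC\colon\T\op\to\widehat{\Cat}$, also
called its straightening, and a \emph{$\T$-functor} is a natural transformation.
We write $\cC_V$ for the fibres, $f^*$ for the restrictions, and
$\Total(\uC)\to\T\op$ for the associated cocartesian fibration. The adjectives
small, locally small, idempotent-complete and fully faithful are meant fibrewise,
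as is the opposite $\uC\vop$. An object $V\in\T$ represents a $\T$-category
$\uV$, and an ordinary category is regarded as a constant $\T$-category.

The $\T$-functors $\uK\to\uC$ form a category $\Fun_\T(\uK,\uC)$, and
$\Fun_\T(\uV\times I,\uC)\simeq\Fun(I,\cC_V)$ for every category $I$. The
internal hom $\ul{\Fun}_\T(\uK,\uC)$ has fibres $\Fun_\T(\uV\times\uK,\uC)$
\cite[\S9]{BDGNS}. Both constructions turn colimits in $\uK$ into limits.
\end{recollect}

\begin{nota}
Let $\uC_{\uV}$ be the restriction of $\uC$ to a $\T_{/V}$-category, and write
$\Fun_{\uV}$ for $\Fun_{\T_{/V}}$. We use $\Map_{\uV}$ for mapping spaces in the
total category of a $\T_{/V}$-category. An object of such a total category is a
pair $(g,c)$, with $g\colon W\to V$ and $c$ in the fibre over $g$. As $\id_V$ is
initial in $(\T_{/V})\op$, for $x$ in the fibre over $\id_V$ we have
\begin{equation}\label{eq:map}
\Map_{\uV}\big(x,(g,c)\big)\simeq\Map(g^*x,c),
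\end{equation}
where the right side is computed in the fibre over $g$. In particular, $\cC_V$ is
a full subcategory of $\Total(\uC_{\uV})$.
\end{nota}

\begin{recollect}[Cells]\label{rec:cells}
A \emph{cell} over $V$ is a $\T_{/V}$-category $\uU\times\Delta^n$, where
$f\colon U\to V$ is a map in $\T$. Since $\Cat$ is the reflective subcategory of
complete Segal spaces in $\PSh(\Delta)$ \cite{JT}, small $\T_{/V}$-categories form
a reflective subcategory of $\PSh(\T_{/V}\times\Delta)$. The representables are
the cells, so \emph{every small $\T_{/V}$-category is a small colimit of cells}.
Following \cite[\S1]{ShahII}, the \emph{$\kappa$-small} $\T_{/V}$-categories are
those in the closure of the cells under $\kappa$-small colimits. They include the
constant ones on $\kappa$-small categories, which are built from the cells
$\uV\times\Delta^n$.
\end{recollect}

\subsection{Parametrised adjunctions and reflections}

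\begin{recollect}\label{rec:adj}
A $\T$-functor $R\colon\uC\to\uE$ has a $\T$-left adjoint if and only if each
$R_V$ has a left adjoint $L_V$ and the mate $L_Wg^*\to g^*L_V$ is an equivalence
for every $g\colon W\to V$. The dual statement holds for right adjoints. See
\cite[Prop.~7.3.2.11]{HA} or \cite[Prop.~3.2.9]{MWcolim}. A \emph{$\T$-Bousfield
localisation} is a $\T$-adjunction whose right adjoint is fully faithful.
\end{recollect}

\begin{defn}\label{def:reflection}
Let $R\colon\uC\to\uE$ be a $\T$-functor and $e\in\cE_V$. A \emph{reflection} of
$e$ along $R$ is an object $x$ of the fibre $\cC_V$ which corepresents
\[
H_e:=\Map_{\uV}(e,R-)\colon\Total(\uC_{\uV})\longrightarrow\widehat{\cS}.
\]
\end{defn}

By the Yoneda lemma and \eqref{eq:map}, this amounts to a map $\eta\colon e\to Rx$
in $\cE_V$ such that, for all $g\colon W\to V$ and $c\in\cC_W$, the map $g^*\eta$
induces an equivalence
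\begin{equation}\label{eq:univ}
\Map_{\cC_W}(g^*x,c)\xrightarrow{\ \simeq\ }\Map_{\cE_W}(g^*e,Rc).
\end{equation}
When the fibrewise left adjoints exist, this says that $x\simeq L_Ve$ and that all
the mates $L_Wg^*e\to g^*L_Ve$ are equivalences. Hence \emph{$R$ has a $\T$-left
adjoint if and only if every object of every fibre of $\uE$ has a reflection}.

The next lemma is the observation on which the paper rests.

\begin{lem}[Limits of corepresentables]\label{lem:key}
Suppose that the fibres of $\uC$ have $I$-indexed colimits and that the
restrictions preserve them. Let $H\simeq\lim_{i\in I\op}H_i$ be a limit of
functors $\Total(\uC_{\uV})\to\widehat{\cS}$, where $H_i$ is corepresented by
$x_i\in\cC_V$. Then the $x_i$ form a diagram $I\to\cC_V$ whose colimit
corepresents $H$.
\end{lem}

\begin{proof}
The functor
\[
\cC_V\op\longrightarrow\Fun\big(\Total(\uC_{\uV}),\widehat{\cS}\big),
\qquad x\longmapsto\Map_{\uV}(x,-)
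\]
is fully faithful by the Yoneda lemma, so the diagram of the $H_i$ lifts along
it. It preserves $I\op$-indexed limits, since its value at $(g,c)$ is
$x\mapsto\Map(g^*x,c)$ and $g^*$ preserves $I$-indexed colimits.
\end{proof}

\section{Preliminaries: colimits over orbital base categories}\label{sec:orbital}

From now on $\T$ is \emph{orbital}: for $f\colon U\to V$ and $g\colon W\to V$, the
presheaf $\uU\times_{\uV}\ul{W}$ is a finite coproduct $\coprod_a\ul{P_a}$ of
representables. We write $f_a\colon P_a\to W$ and $g_a\colon P_a\to U$ for the
projections.

\subsection{Recollections: colimits and the Beck--Chevalley condition}

\begin{defn}[{\cite[\S2]{ShahII}}]
The \emph{$\T_{/V}$-colimit} of a diagram $p\colon\uK\to\uC_{\uV}$ is its
reflection along
\[
\const\colon\uC_{\uV}\longrightarrow\ul{\Fun}_{\uV}(\uK,\uC_{\uV}),
\]
that is, an object of $\cC_V$ corepresenting $H_p=\Map_{\uV}(p,\const\,-)$. We
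call $\uC$ \emph{$\T$-cocomplete} (resp.\ \emph{$\kappa$-$\T$-cocomplete}) if this
exists for all $V$ and all $p$ with $\uK$ small (resp.\ $\kappa$-small). A
$\T$-functor \emph{strongly preserves $\T$-colimits} if it preserves small
$\T_{/V}$-colimits for all $V$. Limits are dual.
\end{defn}

\begin{terminology}\label{term:BC}
We say that $\uC$ satisfies the \emph{left Beck--Chevalley condition} if its
fibres have finite coproducts, every $f^*$ has a left adjoint $f_!$, and for all
$f,g$ as above the mate
\[
\beta\colon\coprod_a f_{a!}\,g_a^*\longrightarrow g^*f_!
\qquad\text{of the square}\qquad
\begin{tikzcd}
\cC_V\ar[r,"f^*"]\ar[d,"g^*"'] & \cC_U\ar[d,"(g_a^*)"]\\
\cC_W\ar[r,"(f_a^*)"'] & \prod_a\cC_{P_a}
\end{tikzcd}
\]
is an equivalence.
\end{terminology}

\begin{lem}[Two basic shapes]\label{lem:shapes}
Let $\uC$ be a $\T$-category.
\begin{enumerate}
\item[(i)] A $\T_{/V}$-colimit of constant shape $I$ is the same as a colimit of
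a diagram $I\to\cC_V$ which every restriction preserves.
\item[(ii)] Suppose the fibres have finite coproducts. Then $\uC$ satisfies the
left Beck--Chevalley condition if and only if, for every $f\colon U\to V$, all
diagrams of shape $\uU$ have $\T_{/V}$-colimits. Such a diagram is an object
$x\in\cC_U$, and its colimit is $f_!x$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the fibre of $\const$ over $g\colon W\to V$ is the diagonal
$\cC_W\to\Fun(I,\cC_W)$, so the claim is \eqref{eq:univ}. In (ii), the fibres of
$\const$ over $\id_V$ and $g$ are the two rows of the square above. Thus either
condition implies that all the $f_!$ exist. The lower row then has the left
adjoint $(x_a)\mapsto\coprod_af_{a!}x_a$, and the mate in
Recollections~\ref{rec:adj} is $\beta$.
\end{proof}

\subsection{The criterion for cocompleteness}

\begin{prop}[Shah's criterion]\label{prop:criterion}
A $\T$-category $\uC$ is $\kappa$-$\T$-cocomplete if and only if
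\begin{enumerate}
\item[(a)] its fibres have $\kappa$-small colimits and its restrictions preserve
them, and
\item[(b)] it satisfies the left Beck--Chevalley condition.
\end{enumerate}
The same holds for $\T$-cocompleteness, with ``small'' in place of
``$\kappa$-small''. In that case the $\T_{/V}$-colimit of a small diagram $p$ is
an ordinary small colimit in $\cC_V$ of objects $f_!x$, where $f\colon U\to V$ and
$x\in\cC_U$ is a value of $p$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:shapes}. Assume (a) and (b), and let
$p\colon\uK\to\uC_{\uV}$ be a diagram.

Suppose first that $\uK=\uU\times\Delta^n$ is a cell. A map from a
$\Delta^n$-shaped diagram to a constant one is the same as a map from its last
vertex. So restriction to the last vertex $p(n)\in\cC_U$ is an equivalence
$H_p\simeq H_{p(n)}$, and $p$ has the colimit $f_!p(n)$ by
Lemma~\ref{lem:shapes}(ii).

Next suppose that $\uK\simeq\colim_i\uK_i$ is a $\kappa$-small colimit and that
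each $p_i=p|_{\uK_i}$ has a colimit $x_i$. We have
$\ul{\Fun}_{\uV}(\uK,\uC_{\uV})\simeq\lim_i\ul{\Fun}_{\uV}(\uK_i,\uC_{\uV})$,
compatibly with $\const$. Mapping spaces in a limit of categories are limits of
mapping spaces, so $H_p\simeq\lim_iH_{p_i}$. By Lemma~\ref{lem:key}, $p$ has the
colimit $\colim_ix_i$.

These two steps cover all $\kappa$-small $\uK$. For the last two assertions, apply
them to a presentation of $\uK$ as a small colimit of cells.
\end{proof}

\begin{lem}[Closure properties of reflections]\label{lem:closure}
Let $R\colon\uC\to\uE$ be a $\T$-functor between $\T$-cocomplete categories. The
objects of $\uE$ which have a reflection are closed under small colimits in each
fibre and under the functors $f_!$.
\end{lem}

\begin{proof}
If $e\simeq\colim_ie_i$ in $\cE_V$, then $H_e\simeq\lim_iH_{e_i}$ by
\eqref{eq:map}, since restrictions in $\uE$ preserve colimits. So
Lemma~\ref{lem:key} gives the first claim.

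Now let $f\colon U\to V$, and let $\eta\colon e\to Rx$ exhibit a reflection of
$e\in\cE_U$. View $x$ and $e$ as diagrams of shape $\uU$. Applying $R$ and
precomposing with $\eta$ gives the middle map in
\[
\Map_{\uV}(f_!x,z)\simeq\Map_{\uV}(x,\const\,z)\longrightarrow
\Map_{\uV}(e,\const\,Rz)\simeq\Map_{\uV}(f_!e,Rz),
\]
and the outer equivalences are Lemma~\ref{lem:shapes}(ii). All three are natural
in $z\in\Total(\uC_{\uV})$. At $z=(g,c)$, the middle map is the product over $a$
of the maps $\Map(g_a^*x,f_a^*c)\to\Map(g_a^*e,Rf_a^*c)$, which are equivalences
by \eqref{eq:univ}. Hence $f_!x$ is a reflection of $f_!e$.
\end{proof}

\subsection{Presheaves and their localisations}

\begin{recollect}\label{rec:psh}
The $\T$-category of spaces is characterised by a natural equivalence
$\Fun_\T(\uK,\ul{\cS}_\T)\simeq\Fun(\Total(\uK),\cS)$ \cite[\S7]{BDGNS}. For
small $\uD$, put $\ul{\PSh}_\T(\uD)=\ul{\Fun}_\T(\uD\vop,\ul{\cS}_\T)$. Naturally
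in a presheaf $X$ on $\T$, we then have
\[
\Fun_\T\big(X,\ul{\PSh}_\T(\uD)\big)\simeq\Fun(\cA_X,\cS),
\qquad\text{where }\cA_X:=\Total(\uD\vop\times X).
\]
So the fibre over $V$ is $\Fun(\cA_V,\cS)$, and restriction is precomposition. The
objects of $\cA_V$ are the pairs $(f\colon U\to V,\ d\in\cD_U)$.
\end{recollect}

\begin{lem}\label{lem:local}
For small $\uD$, the $\T$-category $\ul{\PSh}_\T(\uD)$ is $\T$-cocomplete, and so
is each of its $\T$-Bousfield localisations.
\end{lem}

\begin{proof}
Condition (a) of Proposition~\ref{prop:criterion} holds for presheaves because
colimits of functors are pointwise. For (b), identify $\Fun(\cA_X,\cS)$ with the
category of left fibrations over $\cA_X$, so that restriction becomes pullback.
The functor $X\mapsto\cA_X$ preserves pullbacks and takes every map to a left
fibration. Hence $f_!$ exists and is composition with $\cA_U\to\cA_V$. Writing
$P=\uU\times_{\uV}\ul{W}$, the map $\beta$ at a left fibration $Z\to\cA_U$ is the
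equivalence $Z\times_{\cA_U}\cA_P\to Z\times_{\cA_V}\cA_W$.

Now let $L\colon\uE\rightleftarrows\uC\,{:}\,R$ be a $\T$-Bousfield localisation
with $\uE$ $\T$-cocomplete. Postcomposition with $R$ is fully faithful on
diagrams of any small shape: this is clear for cells, and fully faithful functors
are closed under limits. For a small diagram $p$ in $\uC_{\uV}$, let $e$ be the
colimit of $Rp$. Then
\[
H_p\simeq\Map_{\uV}(Rp,\const\,R-)\simeq\Map_{\uV}(e,R-)\simeq\Map_{\uV}(Le,-),
\]
so $Le$ is a colimit of $p$.
\end{proof}

\section{Parametrised smallness conditions}\label{sec:small}

\subsection{Recollections: ordinary presentability}

\begin{recollect}\label{rec:facts}
We write $\cC^\kappa$ for the $\kappa$-compact objects of an ordinary category
$\cC$, and we use the following standard facts.
\begin{enumerate}
\item[(F1)] For small $\cD$, the category $\Ind_\kappa\cD$ is the free completion
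of $\cD$ under $\kappa$-filtered colimits. Each of its objects is a
$\kappa$-filtered colimit of objects of $\cD$, and its $\kappa$-compact objects
form the idempotent completion of $\cD$. If $\cC$ is $\kappa$-accessible, then
$\cC^\kappa$ is small and $\Ind_\kappa(\cC^\kappa)\to\cC$ is an equivalence
\cite[\S5.3.5, \S5.4.2]{HTT}.
\item[(F2)] If a small $\cD$ has $\kappa$-small colimits, then $\Ind_\kappa\cD$ is
presentable and $\cD\to\Ind_\kappa\cD$ preserves them. A functor between such
categories which preserves $\kappa$-small colimits induces a colimit-preserving
functor on $\Ind_\kappa$ \cite[5.5.1.1, 5.3.5.13, 5.3.5.14]{HTT}.
\item[(F3)] A locally small, cocomplete category which is generated under colimits
by a small set of $\kappa$-compact objects is $\kappa$-accessible
\cite[Tag~06P4]{Ker}. In particular, a presentable category is $\kappa$-accessible
for all sufficiently large $\kappa$.
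\item[(F4)] A functor between presentable categories is a left adjoint if and only
if it preserves colimits. It is a right adjoint if and only if it is accessible
and preserves limits \cite[Cor.~5.5.2.9]{HTT}.
\item[(F5)] A $\kappa$-small colimit of $\kappa$-compact objects is
$\kappa$-compact \cite[Cor.~5.3.4.15]{HTT}. By adjunction, a left adjoint
preserves $\kappa$-compact objects if its right adjoint preserves
$\kappa$-filtered colimits.
\end{enumerate}
Let $\PrL$ denote the category of presentable categories and colimit-preserving
functors. Its subcategory $\PrLk$ consists of the $\kappa$-accessible ones and the
functors which also preserve $\kappa$-compact objects.
\end{recollect}

\subsection{Parametrised compactness and accessibility}

\begin{defn}[{\cite[\S5]{Hil}}]
An object $x\in\cC_V$ is \emph{parametrised $\kappa$-compact} if $g^*x$ is
$\kappa$-compact for every $g\colon W\to V$. These objects form a full
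$\T$-subcategory $\uC^{\ul{\kappa}}$. Write $\ul{\Ind}_\kappa$ for $\Ind_\kappa$
applied fibrewise. We call $\uC$ \emph{$\kappa$-$\T$-accessible} if
$\uC\simeq\ul{\Ind}_\kappa\uD$ for a small $\uD$, and \emph{$\T$-accessible} if
this holds for some $\kappa$. A $\T$-functor between such categories is
\emph{$\T$-accessible} if it preserves $\kappa$-filtered colimits in every fibre,
for some $\kappa$.
\end{defn}

\begin{lem}\label{lem:acc}
A $\T$-category $\uC$ is $\kappa$-$\T$-accessible if and only if its fibres are
$\kappa$-accessible and its restrictions preserve $\kappa$-filtered colimits and
$\kappa$-compact objects. In this case $\uC^{\ul{\kappa}}$ has the fibres
$(\cC_V)^\kappa$, it is small and idempotent-complete, and
$\ul{\Ind}_\kappa(\uC^{\ul{\kappa}})\simeq\uC$.
\end{lem}

\begin{proof}
The restrictions of $\ul{\Ind}_\kappa\uD$ preserve $\kappa$-filtered colimits by
construction. They also preserve retracts of objects of $\uD$, which are the
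$\kappa$-compact objects by (F1). Conversely, under the stated conditions
$\uC^{\ul{\kappa}}$ has the fibres $(\cC_V)^\kappa$, which are small and
idempotent-complete. The universal property in (F1) extends its inclusion to a
$\T$-functor $\ul{\Ind}_\kappa(\uC^{\ul{\kappa}})\to\uC$, and this is an
equivalence on each fibre.
\end{proof}

\section{Parametrised presentability}\label{sec:pres}

A $\T$-category is \emph{$\T$-presentable} if it is both $\T$-accessible and
$\T$-cocomplete. We first construct the localisation of a presheaf category, and
then assemble the characterisations.

\subsection{The restricted Yoneda embedding}

For locally small $\uC$, the mapping spaces of the fibres form a functor
$\Total(\uC\vop\times\uC)\to\cS$, on which cocartesian edges act through the
restrictions \cite[\S10]{BDGNS}. Given a small full $\T$-subcategory
$\uD\subseteq\uC$, restricting the first variable and currying gives a
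$\T$-functor
\[
R\colon\uC\longrightarrow\ul{\PSh}_\T(\uD),\qquad
(Rc)(f,d)=\Map_{\cC_U}(d,f^*c),
\]
where $c\in\cC_V$ and $(f\colon U\to V,d)\in\cA_V$.

\begin{prop}\label{prop:yoneda}
Let $\uC$ be $\kappa$-$\T$-accessible and $\T$-cocomplete, and take
$\uD=\uC^{\ul{\kappa}}$. Then $R$ preserves $\kappa$-filtered colimits in each
fibre, is fully faithful, and has a $\T$-left adjoint.
\end{prop}

\begin{proof}
The first claim is read off from the formula for $R$, as $f^*$ preserves colimits
and $d$ is $\kappa$-compact.

Let $d\in\cD_V$. By \eqref{eq:map} for $\uD\vop$, the space of maps
$(\id_V,d)\to(f,d')$ in $\cA_V$ is $\Map(d',f^*d)=(Rd)(f,d')$. In other words, the
point $\id_d$ exhibits $Rd$ as the functor corepresented by $(\id_V,d)$. By the
ordinary Yoneda lemma, evaluation at $\id_d$ is an equivalence
\begin{equation}\label{eq:yoneda}
\Map(Rd,\Phi)\simeq\Phi(\id_V,d)\qquad\text{for }\Phi\in\Fun(\cA_V,\cS).
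\end{equation}
Taking $\Phi=Rc$ shows that $\Map(x,c)\to\Map(Rx,Rc)$ is an equivalence for
$x\in\cD_V$. Both sides turn $\kappa$-filtered colimits in $x$ into limits, so it
is an equivalence for all $x\in\cC_V$. Thus $R$ is fully faithful.

It follows that each $Rd$ has a reflection, namely $d$. For $f\colon U\to V$ and
$d\in\cD_U$, equivalence \eqref{eq:yoneda} gives
\[
\Map(f_!Rd,\Phi)\simeq(f^*\Phi)(\id_U,d)=\Phi(f,d),
\]
naturally in $\Phi$. So $f_!Rd$ is the functor corepresented by $(f,d)$, and every
object of $\Fun(\cA_V,\cS)$ is a small colimit of objects of this form. By
Lemmas~\ref{lem:local} and~\ref{lem:closure}, every presheaf has a reflection.
Hence $R$ has a $\T$-left adjoint.
\end{proof}

\subsection{Characterisations of presentability}

Conditions (1)--(7) below are numbered as in \cite[Thm.~6.1.2]{Hil}, and (8) is
the condition of Theorem~\ref{thmA}.

\begin{thm}[Characterisations of $\T$-presentability]\label{thm:main}
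For a $\T$-category $\uC$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\uC$ is $\T$-presentable.
\item[(2)] $\uC$ is $\T$-accessible, and $\uC^{\ul{\lambda}}$ is
$\lambda$-$\T$-cocomplete for all $\lambda$.
\item[(3)] For some $\kappa$, $\uC$ is $\kappa$-$\T$-accessible and
$\uC^{\ul{\kappa}}$ is $\kappa$-$\T$-cocomplete.
\item[(4)] For some $\kappa$, we have $\uC\simeq\ul{\Ind}_\kappa\uD$ with $\uD$
small, idempotent-complete and $\kappa$-$\T$-cocomplete.
\item[(5)] For some $\kappa$, $\uC$ is $\kappa$-$\T$-accessible and there is a
$\T$-Bousfield localisation
$L\colon\ul{\PSh}_\T(\uD)\rightleftarrows\uC\,{:}\,R$ with $\uD$ small and
idempotent-complete.
\item[(6)] $\uC$ is locally small and $\T$-cocomplete. Moreover, for some $\kappa$
there is a small set $\cG$ of parametrised $\kappa$-compact objects such that each
object of each fibre $\cC_V$ is the $\T_{/V}$-colimit of a small diagram whose
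values are restrictions of objects of $\cG$.
\item[(7)] $\uC$ satisfies the left Beck--Chevalley condition, and its
straightening factors through $\PrLk$ for some $\kappa$.
\item[(8)] $\uC$ satisfies the left Beck--Chevalley condition, and its
straightening factors through $\PrL$.
\end{enumerate}
In (4) and (5) one can take $\uD=\uC^{\ul{\kappa}}$. In (5) one can also arrange
that $R$ preserves $\kappa$-filtered colimits in each fibre and that $L$ preserves
parametrised $\kappa$-compact objects.
\end{thm}

\begin{proof}
\emph{(1)$\Leftrightarrow$(7).} Combine Proposition~\ref{prop:criterion} with
Lemma~\ref{lem:acc}.

\emph{(7)$\Leftrightarrow$(8).} Clearly (7) implies (8). Assume (8). Each $f^*$
has an accessible right adjoint $f_*$ by (F4). As $\T$ is small, (F3) lets us
choose one $\kappa$ for which all fibres are $\kappa$-accessible and all $f_*$
preserve $\kappa$-filtered colimits. Then all $f^*$ preserve $\kappa$-compact
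objects by (F5).

\emph{(1)$\Rightarrow$(2).} Since restrictions preserve colimits, (F5) shows that
$\uC^{\ul{\lambda}}$ is closed under $\lambda$-small colimits in each fibre, and
also that each $f_!$ preserves $\lambda$-compact objects. If $x$ lies in
$\uC^{\ul{\lambda}}$, then $g^*f_!x\simeq\coprod_af_{a!}g_a^*x$ is a finite
coproduct of $\lambda$-compact objects for every $g$. So $\uC^{\ul{\lambda}}$ is
closed under $f_!$ as well. It therefore inherits conditions (a) and (b) of
Proposition~\ref{prop:criterion}.

\emph{(2)$\Rightarrow$(3)$\Rightarrow$(4).} The first implication is immediate.
For the second, take $\uD=\uC^{\ul{\kappa}}$ and apply Lemma~\ref{lem:acc}.

\emph{(4)$\Rightarrow$(7).} By Proposition~\ref{prop:criterion}, $\uD$ satisfies
(a) and (b). By (F2) and Lemma~\ref{lem:acc}, the straightening of $\uC$ factors
through $\PrLk$. For $d\in\cD_U$, the unit $d\to f^*f_!d$ in $\uD$ induces a map
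\[
\Map(f_!d,c)\longrightarrow\Map(d,f^*c).
\]
It is an equivalence for $c\in\cD_V$, hence for all $c\in\cC_V$, because both
sides preserve $\kappa$-filtered colimits in $c$. The $x\in\cC_U$ for which
$\Map(x,f^*-)$ is corepresentable are closed under colimits, so they exhaust
$\cC_U$. Thus $f^*$ has a left adjoint on $\uC$, extending the one on $\uD$. The
source and target of $\beta$ preserve colimits, and on $\cD_U$ it agrees with the
corresponding map for $\uD$, since $\cD_W\to\cC_W$ preserves finite coproducts.
Hence $\beta$ is an equivalence.

\emph{(1)$\Leftrightarrow$(5).} Proposition~\ref{prop:yoneda} shows that (1)
implies (5), with $\uD=\uC^{\ul{\kappa}}$ and $R$ as claimed. Each $L_V$ then
preserves $\kappa$-compact objects by (F5), and $L$ commutes with restrictions, so
it preserves parametrised $\kappa$-compact objects. The converse is
Lemma~\ref{lem:local}.

\emph{(1)$\Rightarrow$(6).} Let $\uC$ be $\kappa$-$\T$-accessible, so that it is
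locally small, and let $\cG$ be a set of representatives for the objects of
$\uC^{\ul{\kappa}}$. Each object of $\cC_V$ is a $\kappa$-filtered colimit of
objects of $\cG$. This is a $\T_{/V}$-colimit of constant shape by
Lemma~\ref{lem:shapes}(i).

\emph{(6)$\Rightarrow$(8).} As $\T$ is small, we may assume that $\cG$ is closed
under restriction up to equivalence. The objects $f_!x$, for $f\colon U\to V$ and
$x\in\cG\cap\cC_U$, form a small set in $\cC_V$, and they are $\kappa$-compact by
(F5). They generate $\cC_V$ under colimits by the last part of
Proposition~\ref{prop:criterion}. So $\cC_V$ is presentable by (F3), and the rest
of (8) is conditions (a) and (b).
\end{proof}

\begin{rmk}[Generation and cocartesian sections]\label{rmk:sections}
In \cite{Hil}, condition (6) is phrased for ``$\T$-objects'', a term which is also
used there for cocartesian sections. Presentability does imply generation in that
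sense too. The category $\Gamma=\lim_V\cC_V$ of sections is presentable and its
projections preserve colimits \cite[Prop.~5.5.3.13]{HTT}. Choose $\kappa$ as in
(8)$\Rightarrow$(7), but for the whole limit cone. Then every section is a
$\kappa$-filtered colimit, computed fibrewise, of objects of the small category
$\Gamma^\kappa$, and these are fibrewise $\kappa$-compact.

For the converse, however, generation must be required in all fibres. Let $\T$ be
the orbit category of $C_2=\langle\sigma\rangle$. Let $M$ be the poset with a
least element $0$, a greatest element $1$, and in between a large set of pairwise
incomparable elements on which $C_2$ acts freely. Take $\cC_{C_2/e}=M$ and
$\cC_{C_2/C_2}=\{0<1\}$, with $f^*$ the inclusion. These are complete lattices,
$f^*$ preserves joins, and $f_!$ sends every nonzero element to $1$. The only
nontrivial instance of the Beck--Chevalley condition is $x\vee\sigma x=f^*f_!x$,
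which holds. So $\uC$ is locally small and $\T$-cocomplete. It has just two
sections, and all its objects are compact because every directed subset of $M$ has
a maximum. But $M$ is not accessible, since its compact objects do not form a
small set.
\end{rmk}

\subsection{Adjoint functors}

\begin{thm}[{\cite[Thm.~6.2.1]{Hil}}]\label{thm:AFT}
Let $\uC$ and $\uE$ be $\T$-presentable. A $\T$-functor $F\colon\uC\to\uE$ has a
$\T$-right adjoint if it strongly preserves $\T$-colimits. It has a $\T$-left
adjoint if it is $\T$-accessible and strongly preserves $\T$-limits.
\end{thm}

\begin{proof}
In the first case, Lemma~\ref{lem:shapes} shows that each $F_V$ preserves colimits
and that the mates $f_!F_U\to F_Vf_!$ are equivalences. By (8) and (F4), each
$F_V$ has a right adjoint $G_V$. Passing to right adjoints shows that the mates
$f^*G_V\to G_Uf^*$ are equivalences, so Recollections~\ref{rec:adj} applies.

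For the second case, the fibres of $\uC$ and $\uE$ are complete, and the
restrictions preserve limits and have right adjoints. Passing to right adjoints in
$\beta$ shows that $\uC\vop$ and $\uE\vop$ satisfy the left Beck--Chevalley
condition. The dual of the first argument now applies, using the other half of
(F4).
\end{proof}

\end{document}
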